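# Rectangles versus isosceles triangles, and nearly maximal failure of Mizohata–Takeuchi estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Kovač, Nakamura and Oliveira found subsets of $\mathbb Z^2\cap[-N,N]^2$ in which rectangles outnumber isosceles triangles by a factor $(\log N)^{c/\log\log\log N}$. We multiply the exponent by $\log\log\log\log N$, and for $n$-point subsets of $\mathbb R^2$ we obtain the factor $(\log n)^c$. We then show that their periodic and Euclidean Mizohata–Takeuchi constants, which are $O_d(N^2)$, are at least $N^{2-O(\log\log d/\log d)}$. Previously only a small power, independent of the dimension $d$, was known. For the sphere, with the X-ray transform taken over all lines, we obtain the loss $R^{1/7-O(\log\log d/\log d)}$.

## 1. Introduction

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $e(z)=e^{2\pi iz}$, $\|\cdot\|$ for the sup norm, and $\log_j$ for the $j$-fold iterated logarithm.

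### 1.1. Rectangles and triangles

For a finite nonempty $A\subset\mathbb R^2$ and $x\in A$, put
$$\Box(A)=\#\{(z_1,z_2,z_3,z_4)\in A^4: z_1+z_3=z_2+z_4,\ (z_2-z_1)\cdot(z_4-z_1)=0\},$$
$$\triangle^x(A)=\#\{(z_1,z_2)\in A^2:(2x-z_1-z_2)\cdot(z_2-z_1)=0\}.$$
Let $\triangle(A)=\sum_{x\in A}\triangle^x(A)$, and define the pinned ratio
$$\mathfrak Q(A)=\frac{\Box(A)}{\#A\,\max_{x\in A}\triangle^x(A)}\le\frac{\Box(A)}{\triangle(A)}.$$
Let $\mathfrak R^{\rm pin}(N)$ be its maximum over $A\subset\mathbb Z^2\cap[-N,N]^2$, and let $\widetilde{\mathfrak R}^{\rm pin}(n)$ be its supremum over $n$-point subsets of $\mathbb Z^2$.

The main combinatorial result of Bennett, Kovač, Nakamura and Oliveira [2, Theorem 1.2] bounds both quantities below by $(\log N)^{c/\log_3N}$, with $n$ in place of $N$ for the second. I know of no later improvement. Pach and Sharir [11] proved
$$\Box(A)\le C(\#A)^2\log(2\#A)\qquad(A\subset\mathbb R^2),\tag{1.1}$$
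so all these ratios are at most logarithmic.

**Theorem 1.** *For all sufficiently large $N$ and $n$:*

*(a)* $\ \mathfrak R^{\rm pin}(N)\ge(\log N)^{c\log_4N/\log_3N}$ *and* $\ \widetilde{\mathfrak R}^{\rm pin}(n)\ge(\log n)^{c\log_4n/\log_3n}$.

*(b) There is an $n$-point set $A\subset\mathbb R^2$ with $\mathfrak Q(A)\ge(\log n)^c$.*

The bound in (a) eventually exceeds every fixed power of the previous bound. By (1.1), part (b) is optimal apart from the value of $c$. The unpinned ratios satisfy the same lower bounds.

### 1.2. Weighted Schrödinger estimates

Let $\mathbb M$ be $\mathbb T^d$ or $\mathbb R^d$. Let $u$ be the solution with $\widehat u(\xi,t)=e(t|\xi|^2)\widehat{u_0}(\xi)$. For a weight $w\ge0$ on $\mathbb M\times[0,1]$, put
$$X_w(v)=\sup_x\int_0^1w(x-2tv,t)\,dt.$$
As in [2], let $\mathfrak M_{\mathbb M}(N)$ and $\mathfrak S_{\mathbb M}(N)$ be the least constants such that
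$$\int_0^1\!\!\int_{\mathbb M}|u|^2w\le\mathfrak M_{\mathbb M}(N)\,\|u_0\|_2^2\sup_{v\in\operatorname{supp}\widehat{u_0}}X_w(v),\qquad
\int_0^1\!\!\int_{\mathbb M}|u|^2w\le\mathfrak S_{\mathbb M}(N)\int|\widehat{u_0}|^2X_w$$
whenever $\operatorname{supp}\widehat{u_0}\subset[-N,N]^d$. On the torus the last integral is a sum. Clearly $\mathfrak M_{\mathbb M}\le\mathfrak S_{\mathbb M}$.

For a hypersurface $\Sigma\subset\mathbb R^{d+1}$, let $\mathcal C_\Sigma(R)$ be the least constant such that
$$\int|\widehat{f\,d\sigma}|^2w\le\mathcal C_\Sigma(R)\,\|f\|_{L^2(\Sigma)}^2\sup_{\text{lines }\ell}\int_\ell w$$
for all weights supported in the ball $B_R$.

The best previous results are as follows.

- Cairo [3] proved a logarithmic lower bound for $\mathcal C_\Sigma(R)$. The bound $\mathfrak M_{\mathbb M}(N)\gtrsim_d(\log N)^d$ is proved in [2].
- Cairo, Fenves, Kovač, Oliveira, Zakharov and Zhang [4] proved $\mathcal C_\Sigma(R)\gtrsim_\Sigma R^\alpha$ for every smooth hypersurface that is curved somewhere. Their exponent $0<\alpha\ll1$ is independent of $d$. By rescaling, this gives $\mathfrak M_{\mathbb R^d}(N)\gtrsim_d N^{2\alpha}$.
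- Carbery, Iliopoulou and Wang [6] proved $\mathcal C_\Sigma(R)\lesssim_{\Sigma,\varepsilon} R^{d/(d+2)+\varepsilon}$ for compact positively curved $\Sigma$. Cairo and Zhang [5] showed that this exponent is attained by certain perturbed $C^2$ hypersurfaces. Their examples do not apply to the paraboloid or the sphere.

Frequency $N$ and time $1$ correspond to radius $R\approx N^2$. The exponents of [5, 6] are exponents of $R$, although [2] quotes them with the letter $N$.

Write $\varepsilon_d=\log\log d/\log d$.

**Theorem 2.** *There are absolute constants $C,d_0$ such that, for $d\ge d_0$, $N\ge N_0(d)$ and $\mathbb M\in\{\mathbb T^d,\mathbb R^d\}$,*
$$N^{2-C\varepsilon_d}\le\mathfrak M_{\mathbb M}(N)\le\mathfrak S_{\mathbb M}(N)\le40dN^2.$$

Thus the growth exponents of all four constants tend to exactly $2$ as $d\to\infty$.

**Theorem 3.** *Let $d\ge d_0$, and let $\Sigma\subset\mathbb R^{d+1}$ be the sphere or the truncated paraboloid. Then $\mathcal C_\Sigma(R)\ge R^{1/7-C\varepsilon_d}$ for $R\ge R_0(\Sigma)$. The same holds with $1/9$ in place of $1/7$ for every $C^3$ hypersurface whose second fundamental form is definite at some point.*

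Theorems 2 and 3 improve on [4] only in large dimensions. The true order of the ratios in Theorem 1(a) remains open.

### 1.3. Ideas and credit

All three proofs amplify a local gain through number fields of bounded root discriminant. This device comes from OpenAI's disproof of the unit distance conjecture (see [1]) and was applied to Mizohata–Takeuchi estimates in [4].

For Theorem 1 we use the form $a^2+2b^2$, for which each real embedding contributes a factor $16/\pi^2>1$. We then reduce modulo many primes and use the lifting method of [2].

For Theorems 2 and 3 we start from Johansen's observation [7] that $\int|y||U(y,s)|^2dy$ need not be convex in $s$ for a free wave $U$. In high dimensions, a tensor power of such a wave concentrates near a convex hypersurface, and a classical trajectory stays near that hypersurface only briefly. An integer approximation of a rank-one matrix then transfers the example to $\mathbb T^d$ with almost no loss. For Theorem 3 we also use a norm argument and a parabolic rescaling to handle arbitrary lines, as in [4].

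## 2. Number fields

There is an absolute constant $\delta$ such that, for every $k=2,4,8,\dots$, there is a totally real Galois extension $F/\mathbb Q$ of degree $k$, unramified at $2$, with discriminant $\Delta\le\delta^k$.

Indeed, by the Golod–Shafarevich theorem [12], a real quadratic field with at least eight ramified primes has an infinite Hilbert $2$-class field tower. Take $F_0=\mathbb Q(\sqrt m)$, where $m$ is a product of eight distinct primes congruent to $1$ modulo $4$. The union of the tower is totally real and unramified over $F_0$. It is Galois over $\mathbb Q$ with an infinite pro-$2$ group, so it has a Galois subfield $F\supset F_0$ of each degree $k$. This subfield has $\Delta=m^{k/2}$.

From now on $k$ is a sufficiently large power of $2$. We embed $F$ in the ring $\mathbb R^k$ by its real embeddings, and call the coordinates $\sigma=1,\dots,k$ *places*. The ring of integers $\mathcal O$ is a lattice of covolume $\sqrt\Delta$. Its dual lattice $\mathcal O^*\supset\mathcal O$ is the inverse different $\mathfrak d^{-1}$. We use three facts.

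**(F1)** Nonzero elements $x$ of the ideals $\mathcal O$, $\mathfrak d^{-1}$, $\mathfrak d^{-2}$ satisfy $\prod_\sigma|x_\sigma|\ge1$, $\Delta^{-1}$, $\Delta^{-2}$ respectively. In particular $\|x\|\ge1/\delta$ for $0\ne x\in\mathcal O^*$.

**(F2)** An axis-parallel box of volume $v$ contains at most $1+\Delta v$ points of $\mathcal O^*$. To see this, cut it into $\lfloor\Delta v\rfloor+1$ congruent boxes and apply (F1).

**(F3)** Every point of $\mathbb R^k$ is within sup-distance $\rho:=k\sqrt\Delta\le C^k$ of $\mathcal O$. Indeed, the successive minima of $\mathcal O$ are at least $1$, and their product is at most $\sqrt\Delta$ by Minkowski's second theorem.

## 3. Proof of Theorem 1

### 3.1. A configuration over a number field

On $\Lambda=\mathcal O\times\mathcal O$ put $\langle(a,b),(a',b')\rangle=aa'+2bb'$. For $z=(a,b)$ write
$$z_\sigma=(a_\sigma,\sqrt2\,b_\sigma)\in\mathbb R^2,\qquad |z|_*=\max_\sigma|z_\sigma|,\qquad Z_H=\{z\in\Lambda:|z|_*\le H\}.$$
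Define rectangles and triangles in $\Lambda$ using $\langle\cdot,\cdot\rangle$. Projection to the first place is additive and injective, and it preserves orthogonality in both directions. Hence every finite subset of $\Lambda$ has a planar copy with the same counts.

**Lemma 4.** *There is an absolute constant $C_1$ such that, if $\log P\ge C_1^k$ and $X=P^{1/(2k)}/6$, then $\#Z_X\le P$ and*
$$\Box(Z_X)\ge(3/2)^k\big(\triangle(Z_X)+P^2\big).$$

*Proof.* **Step 1: parametrisation.** Suppose that $(a,b),(a',b')\in\Lambda$ are orthogonal and congruent modulo $2\Lambda$. The ring $\mathcal O/2\mathcal O$ has no nonzero nilpotents. The relation $aa'+2bb'=0$ gives $2\mid a^2$, hence $2\mid a,a'$. It then gives $2\mid b^2$, hence $2\mid b,b'$. So both vectors lie in $2\Lambda$.

For a triangle with apex $x$ and base points $z,z'$, apply this to $z'-z$ and $z+z'-2x$. It shows that the base points are $x+v\mp u$ for unique $u,v\in\Lambda$ with $\langle u,v\rangle=0$. Rectangles $(x,x+u,x+u+v,x+v)$ have the same parameters. If $(u,v)\neq(0,0)$, there is a unique one-dimensional $F$-subspace $\ell\subset F^2$ with $u\in\ell$ and $v\in\ell^\perp$.

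Let $h(\ell)\ge1$ be the least value of $|z|_*$ over nonzero $z\in\Lambda\cap\ell$. The map $(a,b)\mapsto(-2b,a)$ shows that $h(\ell)$ and $h(\ell^\perp)$ agree up to a factor $\sqrt2$. For $H\ge1$, packing gives
$$\#\{\ell:h(\ell)\le H\}\le\#Z_H\le(3H)^{2k},\qquad\#(Z_H\cap\ell)\le(1+2H/h(\ell))^k.\tag{3.1}$$
In particular $\#Z_X\le P$.

**Step 2: one direction.** Consider the lattice $\Lambda\times(\Lambda\cap\ell)\times(\Lambda\cap\ell^\perp)$ in its $4k$-dimensional real span. Each of the last two factors contains the $\mathcal O$-multiples of its shortest vector. So the lattice has covolume $\gamma_\ell\le C^kh(\ell)^{2k}$. By (F3), its covering radius in the norm $\max(|x|_*,|u|_*,|v|_*)$ is at most $2\rho h(\ell)$.

At each place choose orthonormal coordinates along $\ell$ and $\ell^\perp$, and let $\mathbb D$ be the unit disc. The rectangles and triangles in $Z_X$ with direction $\ell$ correspond to the lattice points in $XK_\Box^k$ and $XK_\triangle^k$, where
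$$K_\Box=\{(x,y,u,v)\in\mathbb R^4:(x,y),(x+u,y),(x,y+v),(x+u,y+v)\in\mathbb D\},$$
$$K_\triangle=\{(x,y,u,v)\in\mathbb R^4:(x,y),(x\pm u,y+v)\in\mathbb D\}.$$
These bodies are convex, with volumes
$$|K_\Box|=\int_{-1}^1\!\int_{-1}^14\big(1-\max(x^2,x'^2)\big)\,dx\,dx'=8,$$
$$|K_\triangle|=8\int_0^1\sqrt{1-x^2}\,\big(\arccos x-x\sqrt{1-x^2}\big)\,dx=\frac{\pi^2}2.$$

Both product bodies contain the ball of radius $1/3$ in our norm. Comparing with translates of a fundamental domain, each lattice point count therefore lies between the two numbers $(X\pm6\rho h(\ell))^{4k}|K|^k/\gamma_\ell$.

Put $H_0=k^2\rho$ and $Y=X/H_0$. If $h(\ell)\le Y$, each count is within a factor $2$ of $X^{4k}|K|^k/\gamma_\ell$. The same comparison gives $\#Z_H\ge C^{-k}H^{2k}$ for $H\ge H_0$.

**Step 3: summing over directions.** Let $\mathcal S=\sum_{h(\ell)\le Y}\gamma_\ell^{-1}$. For $H_0\le H\le Y$, (3.1) gives
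$$\sum_{h(\ell)\le H}(3H/h(\ell))^k\ge\#Z_H\ge C^{-k}H^{2k}.$$
Divide by $H^{2k+1}$ and integrate over $[H_0,Y]$. This gives $\sum_{h(\ell)\le Y}h(\ell)^{-2k}\ge C^{-k}\log(Y/H_0)$. Since $X\ge H_0^4$, we obtain
$$\mathcal S\ge C^{-k}\log X.\tag{3.2}$$

Removing the terms $u=v=0$ from each direction, we get
$$\Box(Z_X)\ge\tfrac12\,8^kX^{4k}\mathcal S-C^kX^{4k}.$$
A triangle with $(u,v)\ne(0,0)$ has $|u|_*,|v|_*\le2X$, so $h(\ell)\le3X$. By (3.1), the directions with $H<h(\ell)\le2H$, where $Y\le H\le3X$, contribute at most
$$(6H)^{2k}(3X)^{2k}(9X/H)^{2k}\le C^kX^{4k}$$
triangles. Only $O(k)$ such ranges are needed to cover $(Y,3X]$. As $P^2=(6X)^{4k}$, it follows that
$$\triangle(Z_X)+P^2\le2(\pi^2/2)^kX^{4k}\mathcal S+C^kX^{4k}.$$
If $C_1$ is large, (3.2) makes both error terms at most half of the main terms. The ratio is then at least $\frac1{12}(16/\pi^2)^k$, which exceeds $(3/2)^k$ for large $k$. ∎

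**Lemma 5.** *Under the same hypotheses, some nonempty $Z\subset Z_X$ satisfies*
$$\frac{\Box(Z)}{\#Z\,\big(P+\max_{x\in Z}\triangle^x(Z)\big)}\ge\frac{c\,(3/2)^k}{(\log\log P)^4}.$$

*Proof.* Put $\tau(x)=P+\triangle^x(Z_X)$ and $\mathcal T=\triangle(Z_X)+P^2$. By Lemma 4 and (1.1),
$$\sum_{x\in Z_X}\tau(x)\le\mathcal T\le\Box(Z_X)\le CP^2\log P.$$
Let $J$ be the least integer with $2^J\ge(\log P)^2$. Partition $Z_X$ into the classes $\{2^jP\le\tau<2^{j+1}P\}$, $0\le j<J$, and a remainder. The remainder has at most $CP/\log P$ points. By (1.1), it contains at most $CP^2/\log P\le\Box(Z_X)/16$ rectangles.

The quantity $\Box(Z)^{1/4}$ is the $L^4$ norm, on the compact dual of $\Lambda\times\mathcal O$, of the sum of the characters $(z,\langle z,z\rangle)$ with $z\in Z$. So it is subadditive over partitions. Hence one of the $J$ classes $Z$ has $\Box(Z)\ge\Box(Z_X)/(2J)^4$. This class also has $\#Z\max_Z\tau\le2\mathcal T$, and Lemma 4 finishes the proof. ∎

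*Proof of Theorem 1(b).* Take $P=n$, and take the largest $k$ with $C_1^k\le\log n$. Then $k\ge c\log\log n$. Let $A$ consist of $\lfloor n/\#Z\rfloor$ generic translates of the planar copy of $Z$, together with enough generic points to make $\#A=n$.

By genericity, every isosceles triangle with distinct base points lies in a single translate. Thus
$$\max_x\triangle^x(A)\le n+\max_x\triangle^x(Z),\qquad\Box(A)\ge\frac{n\,\Box(Z)}{2\,\#Z}.$$
Lemma 5 gives $\mathfrak Q(A)\ge(\log n)^c$. ∎

### 3.2. Lifting from residue classes

We follow [2, Section 2]. Let $q$ be odd and squarefree, and write $\mathbb Z_q=\mathbb Z/q\mathbb Z$. Let $W_q$ be the set of $w\in\mathbb Z_q^2$ that are nonzero modulo every prime factor of $q$. Write $(a,b)^\perp=(-b,a)$.

For nonempty $B\subset\mathbb Z_q^2$, with $w\in W_q$ and $r,s\in\mathbb Z_q$, define
$$\Box_q(B)=\#\{(x,w,r,s):x,\ x+rw,\ x+sw^\perp,\ x+rw+sw^\perp\in B\},$$
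$$\triangle_q^x(B)=\#\{(w,r,s):x+(\pm rw-sw^\perp)/2\in B\text{ for both signs}\},$$
and put $\mathfrak Q_q(B)=\Box_q(B)/(\#B\max_{x\in B}\triangle_q^x(B))$. By the Chinese remainder theorem,
$$\mathfrak Q_q\Big(\prod_{p\mid q}B_p\Big)=\prod_{p\mid q}\mathfrak Q_p(B_p).$$

We use the following consequence of [2, Lemma 2.4(ii)].

> If $\log Y\ge Cq^2$, then each residue class in $W_q\times\mathbb Z_q^2$ contains between $cq^{-4}Y^2\log Y$ and $Cq^{-4}Y^2\log Y$ integer triples $(w,r,s)$ with $w$ primitive, $(r,s)\ne(0,0)$ and $\|rw\|,\|sw\|\le Y$.

Let $A_N=\{x\in\mathbb Z^2\cap[-N,N]^2:x\bmod q\in B\}$, where $\log N\ge Cq^2$. Then $\#A_N\le Cq^{-2}N^2\#B$.

Take $Y=N/3$ and $\|x\|\le N/3$. Each rectangle arises from at most two integer tuples $(x,w,r,s)$, so
$$\Box(A_N)\ge c\,\Box_q(B)\,q^{-6}N^4\log N.$$
Every triangle with apex $x$, other than $(x,x,x)$, has $z_2-z_1=rw$ and $2x-z_1-z_2=sw^\perp$ for a triple as above with $Y=4N$. Therefore
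$$\max_{x\in A_N}\triangle^x(A_N)\le C\max_{x\in B}\triangle_q^x(B)\,q^{-4}N^2\log N.$$
The counts are monotone under inclusion, so
$$\mathfrak Q(A)\ge c\,\mathfrak Q_q(B)\quad\text{whenever }A_N\subset A\subset A_{N+1}\text{ and }\log N\ge Cq^2.\tag{3.3}$$

### 3.3. Reduction modulo primes

Let $p\equiv7\pmod8$ split completely in $F$, with $\log p\ge C_1^k$. Choose a ring homomorphism $\phi:\mathcal O\to\mathbb F_p$ and $\vartheta\in\mathbb F_p$ with $\vartheta^2=2$. The map $\Phi(a,b)=(\phi(a),\vartheta\phi(b))$ satisfies $\Phi z\cdot\Phi z'=\phi(\langle z,z'\rangle)$. Take $Z$ from Lemma 5 with $P=p$, and put $B_p=\Phi(Z)$.

A nonzero element of $\ker\phi$ has absolute norm at least $p=(36X^2)^k$. The coordinates of differences of points of $Z$ have all conjugates at most $2X$ in absolute value. For the inner products defining triangles in $Z$, the corresponding bound is $8X^2$. So $\Phi$ is injective on $Z$ and creates no new isosceles triangles.

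An orthogonal pair in $\mathbb F_p^2$ has $p-1$ representations as $(rw,sw^\perp)$ with $w\ne0$, except that $(0,0)$ has $p^2-1$. Hence
$$\Box_p(B_p)\ge(p-1)\Box(Z),\qquad\triangle_p^{\Phi x}(B_p)=(p-1)(\triangle^x(Z)+p).$$
Lemma 5 now gives
$$\mathfrak Q_p(B_p)\ge c\,(3/2)^k(\log\log p)^{-4}.\tag{3.4}$$

To find enough primes we use the effective Chebotarev theorem with Stark's bound for the exceptional zero [8, Theorems 1.3 and 1.4].

> Let $E/\mathbb Q$ be Galois, of degree $n_E>1$ and absolute discriminant $d_E$. If $\log x\ge10n_E(\log d_E)^2$, the number of unramified primes $p\le x$ with a given central Frobenius element is
> $$\operatorname{Li}(x)/n_E+O\big(x^\beta+xe^{-c\sqrt{(\log x)/n_E}}\big),\qquad\beta=1-c/\max(\log d_E,\,d_E^{1/n_E}).$$

*Proof of Theorem 1(a).* Put $\lambda=\log\log N$, and take the largest $k$ with $C_1^k\le\log\lambda$. Thus $k\asymp\log\log\lambda$. The field $E=F(e^{2\pi i/8})$ has $n_E=4k$ and $d_E\le C^k$. The primes whose Frobenius is complex conjugation are those that split completely in $F$ and are congruent to $7$ modulo $8$.

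At $x=\lambda^2$ the error term above is $o(x/(k\log x))$. So at least $\lambda$ of these primes lie in $(\lambda,\lambda^2]$. By (3.4), each has $\mathfrak Q_p(B_p)\ge(\log\lambda)^c$.

Let $q$ be a product of $\lfloor\lambda/(5\log\lambda)\rfloor$ of them, and let $B=\prod_{p\mid q}B_p$. Then $q^2\le(\log N)^{4/5}$, so (3.3) gives
$$\mathfrak Q(A_N)\ge\exp\Big(\frac{c\lambda\log\log\lambda}{\log\lambda}\Big)=(\log N)^{c\log_4N/\log_3N}.$$

For the second bound, make the same choices with $\lambda=\log\log n$, and take $N$ maximal with $\#A_N\le n$. Then $N\ge\sqrt n/4$, so (3.3) applies to an $n$-point set between $A_N$ and $A_{N+1}$. ∎

**Remark.** For $p\equiv3\pmod4$, Lewko's incidence theorem bounds the number of rectangles in $B\subset\mathbb F_p^2$ by $O((\#B)^2\log p+(\#B)^3/p)$; see [9, 10]. The number of isosceles triangles is at least $\max((\#B)^2,(\#B)^3/p)$. Hence $\mathfrak Q_p(B)\le C\log p$. A product of these local ratios over $p\mid q$, with $q\le\log N$, is therefore at most $(\log N)^{C\log_4N/\log_3N}$. In this sense Theorem 1(a) reaches the limit of the product construction in [2].

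## 4. Waves concentrated near a convex hypersurface

From now on $n$ denotes a dimension, larger than a suitable absolute constant. We take $k$ so large that any given function of the dimensions is at most $2^k$. Such factors are absorbed into $C^k$, with $C$ absolute.

Call a set $S\subset\mathbb R^n\times\mathbb R$ *thin* if, for all $y_0,v\in\mathbb R^n$, the set
$$\{s:\ (y,s)\in S\text{ for some }y\text{ with }\|y-y_0-sv\|\le n^{-1/2}\}$$
is covered by two intervals of length $n^{-1/5}$. Shears $(y,s)\mapsto(y+s\theta,s)$ preserve thinness.

Let $\psi(\xi)=\exp(-1/(1-\xi^2))\mathbf 1_{|\xi|<1}$. Let $g$ be the positive multiple of $3\psi(2\xi)-\psi(\xi)$ with $\|g\|_2=1$. Then $g$ is real and even, and $\int g>0>\int\xi^2g$. Put
$$U(y,s)=\int g(\xi)e(y\xi+s\xi^2)\,d\xi,\qquad U_n(y,s)=\prod_{j=1}^nU(y^j,s).$$

**Lemma 6.** *There is an absolute $s_0\in(0,1]$ and a compact thin set $S\subset[-L,L]^n\times[-s_0,s_0]$, where $L=C(\log n)^2$, such that $\int_S|U_n|^2\ge s_0$.*

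*Proof.* Let $m(s)=\int|y||U(y,s)|^2dy$. Differentiating under the integral sign gives $\partial_s^2|U|^2=\partial_y^2\mathcal K$, where
$$\mathcal K(y,s)=\iint(\xi+\eta)^2g(\xi)g(\eta)\,e\big(y(\xi-\eta)+s(\xi^2-\eta^2)\big)\,d\xi\,d\eta$$
is a Schwartz function of $y$. Two integrations by parts give $m''(s)=2\mathcal K(0,s)$. In particular
$$m''(0)=4\Big(\int g\Big)\Big(\int\xi^2g\Big)<0.$$
Choose $s_0$ and $c_0>0$ so that $m''\le-c_0$ on $[-s_0,s_0]$.

The standard Gevrey bound $\|\psi^{(j)}\|_\infty\le C^{j+1}(j!)^2$ also holds for $g(\xi)e(s\xi^2)$, uniformly for $|s|\le1$. Integrating by parts about $c\sqrt{|y|}$ times gives $|U(y,s)|\le Ce^{-c\sqrt{|y|}}$. Define
$$S=\Big\{(y,s)\in[-L,L]^n\times[-s_0,s_0]:\Big|\frac1n\sum_j|y^j|-m(s)\Big|\le Cn^{-1/2}\Big\}.$$
Under the probability density $|U_n(\cdot,s)|^2$, the variables $|y^j|$ are independent, with mean $m(s)$ and bounded variance. If the constants are large, Chebyshev's inequality and a union bound show that each time slice of $S$ has probability at least $1/2$. Hence $\int_S|U_n|^2\ge s_0$.

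To prove thinness, put $f(s)=n^{-1}\sum_j|y_0^j+sv^j|-m(s)$. The times in question satisfy $|f(s)|\le Cn^{-1/2}$. The function $f(s)-c_0s^2/2$ is convex on $[-s_0,s_0]$. So for $s,s'$ on the same side of the minimiser of $f$,
$$|f(s)-f(s')|\ge c_0(s-s')^2/2.$$
On each side, the times in question therefore have diameter at most $Cn^{-1/4}\le n^{-1/5}$. ∎

We now put one copy of this example at each place of $F$. For $y\in(\mathbb R^k)^n$, write $y^j\in\mathbb R^k$ for its $j$th component and $y_\sigma\in\mathbb R^n$ for its value at the place $\sigma$. Multiplication by elements of $\mathbb R^k$ is done place by place.

For a parameter $V\ge7\delta L$, define
$$\Gamma=(V\mathcal O^*)^n\times V^2\mathcal O^*,\qquad\mathbb G=\big((\mathbb R^k)^n\times\mathbb R^k\big)/\Gamma.$$
Give the torus $\mathbb G$ its Haar probability measure. The functions
$$\chi_\alpha(y,s)=e\Big(\sum_\sigma\big(V^{-1}y_\sigma\cdot\alpha_\sigma+V^{-2}s_\sigma|\alpha_\sigma|^2\big)\Big),\qquad\alpha\in\mathcal O^n,$$
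are distinct characters of $\mathbb G$. Put
$$\mathcal A=\{\alpha\in\mathcal O^n:\|\alpha\|\le2V\},\qquad\mu=(s_0/V^2)^k.$$

**Lemma 7.** *There are compact thin sets $W_\sigma\subset[-2L,2L]^n\times[-1,1]$ and a bounded function $a$ on $\mathbb G$, supported in the image of $W=\prod_\sigma W_\sigma$, such that*
$$\sum_{\alpha\in\mathcal A}|\widehat a(\chi_\alpha)|^2\ge\mu\|a\|_2^2>0.$$

*Proof.* Let $G(\xi)=\prod_{\sigma,j}g(\xi_\sigma^j)$, and let $v$ be the covolume of $\Xi=V^{-1}\mathcal O^n$. For $\theta\in(\mathbb R^k)^n$, put
$$u_\theta=\sum_{\alpha\in\mathcal O^n}G(\theta+\alpha/V)\chi_\alpha,\qquad W^\theta=\{(y+2s\theta,s):(y,s)\in S^k\}.$$
Expanding the square in the phase shows that
$$|u_\theta(y+2s\theta,s)|=\Big|\sum_{\xi\in\theta+\Xi}G(\xi)\,e\Big(\sum_\sigma(y_\sigma\cdot\xi_\sigma+s_\sigma|\xi_\sigma|^2)\Big)\Big|.$$
The sum on the right has mean $v^{-1}\prod_\sigma U_n(y_\sigma,s_\sigma)$ over $\theta$ modulo $\Xi$. By Cauchy–Schwarz and Lemma 6, the mean of $\int_{W^\theta}|u_\theta|^2\,dy\,ds$ is at least $v^{-2}s_0^k$. The mean of $\|u_\theta\|_2^2$ is $v^{-1}$. So some $\theta$ satisfies
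$$\int_{W^\theta}|u_\theta|^2\,dy\,ds\ge v^{-1}s_0^k\|u_\theta\|_2^2>0.$$

Both sides are $\Xi$-periodic in $\theta$, so we may assume $G(\theta)\ne0$. Then $\|\theta\|\le1$, and $u_\theta$ involves only characters with $\alpha\in\mathcal A$. The set $W=W^\theta$ has the required form, and it injects into $\mathbb G$ by (F1).

The covolume of $\Gamma$ is $v^{-1}V^{2k}\Delta^{-1/2}\le v^{-1}V^{2k}$. Hence $a=\mathbf 1_Wu_\theta$ satisfies $\|a\|_2^2\ge\mu\|u_\theta\|_2^2$. The result follows from
$$\|a\|_2^4=\Big|\int_{\mathbb G}a\,\overline{u_\theta}\Big|^2\le\|u_\theta\|_2^2\sum_{\alpha\in\mathcal A}|\widehat a(\chi_\alpha)|^2.\qquad∎$$

The next lemma pulls this example back to physical space.

**Lemma 8.** *Let $\mathbb H$ be $\mathbb T^d\times\mathbb R$ or $\mathbb R^{d+1}$, and let $\iota:\mathbb H\to\mathbb G$ be a continuous homomorphism. Let $Q\subset\mathbb H$ be compact with $|Q|>0$, and let $\mathfrak m$ be a finite measure on the characters of $\mathbb H$. For $\omega\in\mathbb G$ put*
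$$w_\omega(z)=\mathbf 1_Q(z)\mathbf 1_W(\omega+\iota z).$$
*Assume the following.*

*(i) For each $\alpha\in\mathcal A$, the characters $\phi$ with $|\phi-\chi_\alpha\circ\iota|\le1/2$ on $Q$ have $\mathfrak m$-measure at least $\mathfrak m_0$.*

*(ii) For all $\omega$ and $f$, we have $\int\big|\int f(\phi)\phi(z)\,d\mathfrak m(\phi)\big|^2w_\omega(z)\,dz\le K\|f\|_{L^2(\mathfrak m)}^2$.*

*Then $K\ge\mu\,\mathfrak m_0|Q|/4$.*

*Proof.* The function $a_\omega(z)=\mathbf 1_Q(z)a(\omega+\iota z)$ vanishes unless $w_\omega(z)=1$. So the dual of (ii) gives
$$\int|\widehat{a_\omega}|^2\,d\mathfrak m\le K\int|a_\omega|^2.$$
The right side has mean $K|Q|\|a\|_2^2$ over $\omega$.

The Fourier coefficient of $\omega\mapsto\widehat{a_\omega}(\phi)$ at $\chi_\alpha$ is $\widehat a(\chi_\alpha)\int_Q(\chi_\alpha\circ\iota)\overline\phi$. By Bessel's inequality and (i), the left side has mean at least
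$$\tfrac14\,\mathfrak m_0|Q|^2\sum_{\alpha\in\mathcal A}|\widehat a(\chi_\alpha)|^2.$$
Now apply Lemma 7. ∎

We also need one count. Let $n^{-1/5}\le h\le1$ and $R_1\ge1$. Let $I_1$ be an interval of length $R_1+2$, and let each of $I_2,\dots,I_k$ be a union of two intervals of length $h$. By (F2), for every $s_*\in\mathbb R^k$,
$$\#\Big((s_*+V^2\mathcal O^*)\cap\prod_\sigma I_\sigma\Big)\le C^k\big(1+R_1(h/V^2)^k\big).\tag{4.1}$$

## 5. Proof of Theorem 2

### 5.1. The upper bound

Fix a frequency $v\in[-N,N]^d$ and put $f(x,t)=u(x-2tv,t)$. Its time frequencies $|\xi|^2-2v\cdot\xi$ have absolute value at most $3dN^2$. By the fundamental theorem of calculus and Plancherel's theorem,
$$\int\sup_{0\le t\le1}|f|^2\,dx\le\int_0^1\!\!\int\big(|f|^2+2|f||\partial_tf|\big)\,dx\,dt\le(1+12\pi dN^2)\|u_0\|_2^2.$$
Hence $\iint|u|^2w\le40dN^2\|u_0\|_2^2X_w(v)$. Average over $v$ with density $|\widehat{u_0}(v)|^2/\|u_0\|_2^2$ to get $\mathfrak S_{\mathbb M}(N)\le40dN^2$.

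### 5.2. Integer frequencies

By [2, Theorem 1.3], $\mathfrak M_{\mathbb T^d}(N)\le\mathfrak M_{\mathbb R^d}(N+1)$. So it suffices to prove the lower bound on the torus.

Take $n=D=\lfloor\sqrt d\rfloor$ and $V=7\delta L$. Given a large $N$, choose a power of two $k$ such that
$$h:=N^{-2/k}\in[n^{-1/5},n^{-1/10}].$$
Write $\mathbf e=(1,0,\dots,0)\in\mathbb R^k$, and let $M\ge2$ be an integer to be chosen below.

Define $b_D=0$ and $b_i=M^{i+2}+Mb_{i+1}$ for $0\le i<D$. By (F3), choose $\beta_i=b_i\mathbf e+\epsilon_i\in\mathcal O$ with $\|\epsilon_i\|\le\rho$ and $\epsilon_D=0$. Put
$$\gamma_i=\beta_i-M\beta_{i+1}=M^{i+2}\mathbf e+r_i\in\mathcal O,\qquad r_i=\epsilon_i-M\epsilon_{i+1}.$$
The sum $\sum_iM^ir_i$ telescopes to $\epsilon_0$. Consequently
$$\sum_{i=0}^{D-1}\gamma_i\gamma_i^{\mathsf T}=\lambda\,\mathbf e\mathbf e^{\mathsf T}+E,\tag{5.1}$$
where
$$\lambda=\sum_iM^{2i+4}\in[M^{2D+2},2M^{2D+2}],\qquad E=M^2(\mathbf e\epsilon_0^{\mathsf T}+\epsilon_0\mathbf e^{\mathsf T})+\sum_ir_ir_i^{\mathsf T}.$$
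The entries of $E$ are at most $C^kM^2$ in absolute value.

Index $Dn$ of the $d$ coordinates by pairs $(i,j)$. For $\alpha\in\mathcal A$, define $\kappa(\alpha)\in\mathbb Z^d$ by
$$\kappa(\alpha)_{ij}=\gamma_i^{\mathsf T}\alpha^j=\operatorname{Tr}(\gamma_i\alpha^j),$$
with the remaining coordinates zero. By (5.1), there is an absolute $C_2\ge2$ such that, for all $M$ and all $\alpha\in\mathcal A$,
$$\|\kappa(\alpha)\|\le C_2^kM^{D+1},\qquad\|E\alpha^j\|\le C_2^kM^2,\qquad\big||\kappa(\alpha)|^2-\lambda|\alpha_1|^2\big|\le C_2^kM^2.\tag{5.2}$$

Now set
$$M=\big\lfloor(NC_2^{-k})^{1/(D+1)}\big\rfloor,\qquad T=(nVC_2^kM^2)^{-1},\qquad R_1=V^2\lambda T.$$
We have $M\ge2$ because $N\ge n^{k/20}$. Also $\kappa(\mathcal A)\subset[-N,N]^d$, $T<1$, and
$$1\le C^{-k}N^{2D/(D+1)}\le R_1\le N^2.\tag{5.3}$$

Define $\iota:\mathbb T^d\times\mathbb R\to\mathbb G$ by $\iota(x,t)=(y,s)$, where
$$y^j=V\sum_ix_{ij}\gamma_i,\qquad s=V^2\lambda t\,\mathbf e.$$
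This is well defined because $\mathcal O\subset\mathcal O^*$. It satisfies
$$\chi_\alpha(\iota(x,t))=e\big(x\cdot\kappa(\alpha)+t\lambda|\alpha_1|^2\big).\tag{5.4}$$
Take $Q=\mathbb T^d\times[0,T]$, and let $w_\omega$ be as in Lemma 8.

### 5.3. The X-ray bound

We claim that
$$X_{w_\omega}(\kappa(\alpha))\le C^kT/R_1\qquad(\omega\in\mathbb G,\ \alpha\in\mathcal A).\tag{5.5}$$

Fix a line $x=x_0-2t\kappa(\alpha)$, $0\le t\le T$, and put $\tau=V^2\lambda t\in[0,R_1]$. By (5.1), the point $\omega+\iota(x,t)$ is represented by
$$\big(y_*-2V^{-1}\tau\,\mathbf e\alpha+\epsilon(t),\ s_*+\tau\mathbf e\big).$$
Here $y_*,s_*$ are fixed and $\epsilon(t)^j=-2tVE\alpha^j$. By (5.2), $\|\epsilon(t)\|\le2/n\le n^{-1/2}$.

Suppose this point is congruent modulo $\Gamma$ to $(y,s)\in W$. Then $s=s_*+\tau\mathbf e+V^2\nu$ for some $\nu\in\mathcal O^*$. Since $\nu\alpha\in(\mathcal O^*)^n$,
$$y+2V^{-1}s\alpha-\epsilon(t)\equiv y_*+2V^{-1}s_*\alpha\pmod{(V\mathcal O^*)^n}.$$
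The right side does not depend on $t$. The left side has sup norm at most $2L+5\le3L$. Nonzero elements of $(V\mathcal O^*)^n$ have sup norm at least $V/\delta=7L$. So the left side equals one fixed vector $y_0$ at all such times.

At each place, $y_\sigma$ is therefore within $n^{-1/2}$ of $(y_0)_\sigma-2V^{-1}s_\sigma\alpha_\sigma$. As $W_\sigma$ is thin, $s_\sigma$ lies in a fixed union $I_\sigma$ of two intervals of length $h$. Thus
$$s_*+V^2\nu=s-\tau\mathbf e\in[-R_1-1,1]\times I_2\times\dots\times I_k.$$
Since $R_1h^k\le1$, the count (4.1) leaves at most $C^k$ values of $\nu$. For each of them, $|s_1|\le1$ confines $\tau$ to an interval of length $2$. As $dt=(T/R_1)\,d\tau$, this proves (5.5).

### 5.4. Conclusion

Let $\mathfrak m$ be counting measure on the characters $e(x\cdot\xi+t|\xi|^2)$ with $\xi\in\kappa(\mathcal A)$. By (5.2), (5.4) and the choice of $T$, hypothesis (i) of Lemma 8 holds with $\mathfrak m_0=1$. By (5.5), hypothesis (ii) holds with $K=\mathfrak M_{\mathbb T^d}(N)\,C^kT/R_1$. Lemma 8 and (5.3) give
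$$\mathfrak M_{\mathbb T^d}(N)\ge C^{-k}\mu R_1\ge(CL)^{-2k}N^{2-2/(D+1)}.$$
Finally, $k\le20\log N/\log n$ and $L=C(\log n)^2$, so $(CL)^{2k}\le N^{C\varepsilon_d}$. Also $2/(D+1)\le\varepsilon_d$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

An invertible affine change of $\Sigma$ alters the radius and the best constant only by bounded factors. We may therefore assume that $\Sigma$ contains the graph, near $0$, of a function
$$\varphi(\xi)=|\xi|^2+O_\Sigma(|\xi|^b).$$
Here $b=4$ for the sphere and the paraboloid, and $b=3$ in the general case. Put $r=6-b$ and $p=3+2r$, so that $p=7$ or $9$ respectively.

Take $n=d$. Given a large $R$, choose a power of two $k$ such that $V:=R^{1/(pk)}\in[n^{1/10},n^{1/5}]$. Then $V\ge7\delta L$. For a large absolute constant $C_3$, put
$$h=1/V,\qquad\eta=V^{-rk},\qquad R_1=\big(V^3/(C_3L)\big)^k,\qquad Q=[0,R_1/\eta]^n\times[0,R_1/\eta^2].$$
Then $Q\subset B_R$. Let $\iota(x,t)$ equal $(\eta x,\eta^2t)$ at the first place and $0$ at the others. Define $w_\omega$ as in Lemma 8. We claim that
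$$\int_\ell w_\omega\le C^k\eta^{-2}\qquad\text{for every line }\ell\text{ and every }\omega.\tag{6.1}$$

Fix a lift of $\omega$. Let $\mathcal G$ be the set of $\gamma\in\Gamma$ such that $\omega+\iota z-\gamma\in W$ for some $z\in\ell\cap Q$.

**The time projection.** Let $(V\zeta,V^2\nu)$ and $(V\zeta',V^2\nu')$ be two differences of elements of $\mathcal G$. At the first place, they are within $4L$ of two parallel vectors of sup norm at most $R_1$. At every other place, their space components are at most $4L$ and their time components at most $2$ in absolute value.

Hence $V^3(\zeta^j\nu'-\zeta'^j\nu)$ is $O(LR_1)$ at the first place and $O(L)$ elsewhere. The element $\zeta^j\nu'-\zeta'^j\nu\in\mathfrak d^{-2}$ therefore has absolute norm at most
$$(CL)^kR_1V^{-3k}=(C/C_3)^k<\Delta^{-2}.$$
By (F1), it is zero.

It follows that either all elements of $\mathcal G$ have the same time component, or there is $v\in F^n$ with $\zeta=\nu v$ for every difference. In the second case, for each $\sigma\ge2$ the points $\omega_\sigma-\gamma_\sigma\in W_\sigma$ lie on one line of the form $y=y_0+sv_\sigma/V$. Thinness and (4.1) then bound the number of time components by $C^k(1+R_1V^{-3k})\le C^k$.

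In either case, each time component confines $t$ to an interval of length $2\eta^{-2}$. So the projection of $\{z\in\ell:w_\omega(z)=1\}$ to the $t$-axis has measure at most $C^k\eta^{-2}$.

**The space projections.** The $j$th space component of $\gamma\in\mathcal G$ lies in $V\mathcal O^*$ and in a fixed box with sides $R_1+4L,4L,\dots,4L$. By (F2), it takes at most $C^kV^{2k}$ values. Each value confines $x^j$ to an interval of length $4L/\eta$. So the projection to the $x^j$-axis has measure at most $C^kV^{2k}/\eta\le C^k\eta^{-2}$.

The length of a subset of a line is at most $\sqrt{n+1}$ times its largest coordinate projection. This proves (6.1).

**Applying Lemma 8.** Let $\mathfrak m$ be surface measure on the graph of $\varphi$. We have
$$\chi_\alpha(\iota(x,t))=e(x\cdot\xi_\alpha+t|\xi_\alpha|^2),\qquad\xi_\alpha=\eta\alpha_1/V,\qquad\|\xi_\alpha\|\le2\eta.$$
If $|\xi-\xi_\alpha|\le\epsilon\eta/R_1$ with $0<\epsilon\le1$, then on $Q$,
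$$\big|x\cdot(\xi-\xi_\alpha)+t(\varphi(\xi)-|\xi_\alpha|^2)\big|\le O_n(\epsilon)+O_\Sigma(R_1\eta^{b-2}).$$
Since $r(b-2)\ge3$, we have $R_1\eta^{b-2}\le(C_3L)^{-k}$, which tends to $0$ as $R\to\infty$. Choosing $\epsilon$ small in terms of $n$, we see that hypothesis (i) holds with $\mathfrak m_0\gtrsim_\Sigma(\eta/R_1)^n$.

By (6.1), hypothesis (ii) holds with $K=\mathcal C_\Sigma(R)\,C^k\eta^{-2}$. As $|Q|=(R_1/\eta)^nR_1\eta^{-2}$, Lemma 8 gives, for large $R$,
$$\mathcal C_\Sigma(R)\ge C^{-k}\mu R_1\ge\big(V/(CL)\big)^k=R^{1/p}(CL)^{-k}\ge R^{1/p-C\varepsilon_d}.$$
This proves Theorem 3. ∎
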